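\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Diam}{Diam}

\begin{document}

\title[Sharp recurrence laws for Gibbs measures]{Sharp recurrence laws for Gibbs measures on self-conformal and self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how often a typical orbit in the attractor of an iterated function system satisfies $|T^nx-x|<\varphi(n)$. The function $\varphi$ and the Gibbs measure $\mu$ are arbitrary, and no separation condition is imposed. For every system of bi-Lipschitz contractions in $\R^d$ we prove a zero-one law governed by the sums $\Psi_N(x)=\sum_{n\le N}\mu(B(x,\varphi(n)))$. For conformal and for affine systems we show that, in the divergence case, the number of solutions $n\le N$ is $\Psi_N+O(\sqrt{\Psi_N\log\log\Psi_N})$, with an exact law of the iterated logarithm when $\varphi\to0$. For general bi-Lipschitz systems the number of solutions is asymptotic to $\Psi_N$ when $d\le3$, and this can fail when $d\ge4$.
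\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a separable metric space $(X,d)$ that preserves a Borel probability measure $\mu$. By Poincar\'e's recurrence theorem, almost every orbit comes back arbitrarily close to its starting point. Boshernitzan \cite{Bos} and Barreira and Saussol \cite{BS} bounded the speed of these returns in terms of the dimensions of $X$ and of $\mu$. A finer problem is to decide, for each $\varphi:\N\to(0,\infty)$, the measure of
$$R(T,\varphi)=\{x\in X:d(T^nx,x)<\varphi(n)\textrm{ for infinitely many }n\in\N\}.$$
Chang, Wu and Wu \cite{CWW} solved it for the Hausdorff measure on strongly separated homogeneous self-similar sets in $\R$. Our starting point is the following extension, due to Baker and Farmer.

\begin{theorem}[\cite{BF}]\label{BF theorem}
Let $X$ be a self-conformal set of dimension $\gamma$ satisfying the open set condition, and let $T:X\to X$ be induced by the left shift. Then $\mathcal H^\gamma(R(T,\varphi))$ equals $0$ or $\mathcal H^\gamma(X)$ according as $\sum_n\varphi(n)^\gamma$ converges or diverges.
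\end{theorem}

Similar dichotomies were then found for many other Ahlfors regular or absolutely continuous measures, see \cite{HLSW,KKP,KZ}. For certain piecewise expanding maps the solutions were counted asymptotically in \cite{He,LLSV}. The result closest to ours is due to Huang, Li and Velani. It includes the following statement.

\begin{theorem}[\cite{HLV}]\label{HLV theorem}
In the setting of Theorem \ref{BF theorem}, let $\mu$ be a Gibbs measure equivalent to $\mathcal H^\gamma|_X$. If $\varphi(n)\to0$ and $\sum_n\varphi(n)^\gamma=\infty$, then for $\mu$-almost every $x$
$$\#\{n\le N:|T^nx-x|<\varphi(n)\}\sim\sum_{n=1}^N\mu(B(x,\varphi(n))).$$
\end{theorem}

Other Gibbs measures behave differently, because $\mu(B(x,r))$ then fluctuates strongly with $x$. Allen, Baker and B\'ar\'any \cite{ABB} studied them on shifts of finite type and on self-similar sets. They gave a sufficient condition for measure zero and another for full measure, and so located a critical threshold. They also showed that the natural candidate for a deterministic volume sum does not decide the problem. Counting results for general Gibbs measures are known when the radius is adjusted to $x$ so that the mass of the ball does not depend on $x$, see \cite{HLV,Per}. Rodriguez Sponheimer \cite{RS} proved distributional limit laws for such adjusted radii, and for the radii $\varphi(n)$ when $\mu$ is absolutely continuous. For overlapping systems, Baker and Koivusalo \cite{BK} studied a different question, namely the Lebesgue measure of the set of points that recur along some choice of orbit. We refer to \cite{HeLV} for a survey, and for a comparison with the shrinking target problem.

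In this paper we show that the pointwise sum in Theorem \ref{HLV theorem} governs recurrence for every Gibbs measure and every $\varphi$, with or without overlaps. We find the exact size of the error term, and we examine how far conformality can be dropped.

\subsection{Statement of results}
Let $\Phi=\{\phi_i\}_{i\in\D}$ be a finite family of maps from a compact set $Y\subset\R^d$ to itself. We call $\Phi$ a \emph{bi-Lipschitz iterated function system} if there are $0<\lambda_0\le\lambda<1$ such that
$$\lambda_0|x-y|\le|\phi_i(x)-\phi_i(y)|\le\lambda|x-y|\qquad(x,y\in Y,\ i\in\D).$$
Its attractor is the non-empty compact set $X$ with $X=\bigcup_i\phi_i(X)$. We always assume that $X$ is not a single point. Such a system is \emph{affine} if each $\phi_i$ is the restriction of an invertible affine map. It is \emph{conformal} if the $\phi_i$ extend to injective conformal contractions of a connected open set $V\supset Y$ into itself, with H\"older continuous differentials bounded away from zero. A conformal system satisfies the \emph{open set condition} if there is a non-empty open set $O\subset V$ whose images $\phi_i(O)$ are disjoint subsets of $O$.

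Let $\Sigma=\D^\N$ and let $\sigma$ be the left shift. For a word $I=(i_1,\dots,i_n)$ we write $|I|=n$, $\phi_I=\phi_{i_1}\circ\dots\circ\phi_{i_n}$ and $X_I=\phi_I(X)$. The cylinder $[I]\subset\Sigma$ consists of the sequences beginning with $I$, and $\omega|_n$ is the word formed by the first $n$ digits of $\omega$. The coding map $\pi:\Sigma\to X$ is defined by $\{\pi\omega\}=\bigcap_nX_{\omega|_n}$.

A \emph{Gibbs measure} is a $\sigma$-invariant probability measure $\nu$ on $\Sigma$ for which there is a H\"older continuous $f:\Sigma\to\R$ with
\begin{equation}\label{Gibbs}
\nu([\omega|_n])\asymp\exp f^{(n)}(\omega),\qquad\textrm{where }f^{(n)}=f+f\circ\sigma+\dots+f\circ\sigma^{n-1}.
\end{equation}
Every H\"older potential has a Gibbs measure once its pressure is subtracted \cite{Bow}. We put $\mu=\nu\circ\pi^{-1}$. Given $\varphi:\N\to(0,\infty)$ and $N\in\N\cup\{\infty\}$, let
$$R_N(\omega)=\#\{1\le n\le N:|\pi\sigma^n\omega-\pi\omega|<\varphi(n)\},\qquad\Psi_N(x)=\sum_{n=1}^N\mu(B(x,\varphi(n))),$$
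and let $R(\varphi)=\{\omega:R_\infty(\omega)=\infty\}$. We work in $\Sigma$ because, in the presence of overlaps, it is the coding that determines the orbit. For a conformal system with the open set condition, $\mu$-almost every $x$ has a unique coding $\omega$ and $T^nx=\pi\sigma^n\omega$. In that case $\nu(R(\varphi))=\mu(R(T,\varphi))$.

\begin{theorem}\label{Main theorem}
Let $\Phi$ be a bi-Lipschitz iterated function system in $\R^d$, let $\nu$ be a Gibbs measure, and let $\varphi:\N\to(0,\infty)$. Then $\Psi_\infty$ is either finite $\mu$-almost everywhere or infinite $\mu$-almost everywhere, and the following hold.
\begin{enumerate}
\item If $\Psi_\infty<\infty$ almost everywhere then $\nu(R(\varphi))=0$.
\item If $\Psi_\infty=\infty$ almost everywhere then $\nu(R(\varphi))=1$.
\end{enumerate}
\end{theorem}

In the next two statements $\Psi_N$ stands for $\Psi_N(\pi\omega)$.

\begin{theorem}\label{Counting theorem}
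In the divergence case of Theorem \ref{Main theorem}, suppose that $\Phi$ is conformal, or that $\Phi$ is affine, or that $d\le2$.
\begin{enumerate}
\item For $\nu$-almost every $\omega$,
$$R_N(\omega)=\Psi_N+O\big(\sqrt{\Psi_N\log\log\Psi_N}\big)\qquad\textrm{as }N\to\infty.$$
\item If $\varphi(n)\to0$, then for $\nu$-almost every $\omega$
$$\limsup_{N\to\infty}\frac{R_N(\omega)-\Psi_N}{\sqrt{2\Psi_N\log\log\Psi_N}}=1,\qquad\liminf_{N\to\infty}\frac{R_N(\omega)-\Psi_N}{\sqrt{2\Psi_N\log\log\Psi_N}}=-1.$$
Moreover, if $N_t=\min\{N:\Psi_N\ge t\}$, then $(R_{N_t}-t)/\sqrt t$ converges in distribution to a standard normal variable as $t\to\infty$.
\end{enumerate}
\end{theorem}

Theorems \ref{BF theorem} and \ref{HLV theorem} correspond to the single Gibbs measure for which $\mu\asymp\mathcal H^\gamma|_X$. In view of Theorem \ref{Main theorem}, one might expect $R_N\sim\Psi_N$ for every bi-Lipschitz system. Whether this is so depends on the dimension.

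\begin{theorem}\label{Dimension theorem}
The following statements hold.
\begin{enumerate}
\item If $d\le3$, then in the divergence case of Theorem \ref{Main theorem} we have $R_N/\Psi_N\to1$ almost everywhere.
\item If $d\ge4$, there are a bi-Lipschitz system in $\R^d$, a Bernoulli measure $\nu$ and a non-increasing $\varphi\to0$ such that $\Psi_N\to\infty$ and $R_N/\Psi_N\to2$ almost everywhere. The sets $\phi_i(X)$ can be taken disjoint and $\mu$ Ahlfors regular.
\end{enumerate}
\end{theorem}

Near the critical rate, Theorem \ref{Main theorem} can be turned into an explicit test. For a conformal system let $g(\omega)=\log|\phi_{\omega_1}'(\pi\sigma\omega)|$, and with $f$ as in \eqref{Gibbs} put
$$h=-\int f\,d\nu,\qquad\chi=-\int g\,d\nu,\qquad\alpha=\frac h\chi,\qquad\rho=\lim_{n\to\infty}\frac1n\int\big(f^{(n)}-\alpha g^{(n)}\big)^2d\nu.$$
The variance $\rho$ vanishes only when $f$ is cohomologous to $\alpha g$. Under the open set condition, that is the case treated by Theorem \ref{BF theorem}.

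\begin{corollary}\label{Integral test}
Let $\Phi$ be a conformal system satisfying the open set condition, and suppose $\rho>0$. Let $H:[0,\infty)\to[2,\infty)$ be continuous and non-decreasing, with $H(u)=O(\log u)$ as $u\to\infty$, and let
$$\varphi(n)^\alpha=\frac1n\exp\left(-H(\log n)\sqrt{\frac{\rho\log n}{h}}\right).$$
Then $\nu(R(\varphi))$ equals $0$ or $1$ according as $\int_1^\infty H(u)e^{-H(u)^2/2}\,\frac{du}u$ converges or diverges.
\end{corollary}

The threshold in \cite{ABB} corresponds to $H(u)=(1\pm\varepsilon)\sqrt{2\log\log u}$. Corollary \ref{Integral test} also decides the case $\varepsilon=0$. More precisely, if $H(u)^2=2\log\log u+c\log\log\log u$ for large $u$, then the measure is full exactly when $c\le3$.

The main idea of the proofs is to avoid comparing $\Psi_N(x)$ with any deterministic quantity. Up to an exponentially small error, the ball $B(x,\varphi(n))$ is known after $n/4$ digits of $\omega$ have been read. The times at which $\Psi_N(x)$ reaches prescribed levels are therefore essentially stopping times that are known far in advance, and we cut the orbit into blocks at these times. We then use martingale approximation. This technique goes back to Gordin \cite{Gor} and was applied to shrinking targets in \cite{HNVZ}.\\

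\noindent\textbf{Notation.} We write $a\preceq b$, or $a=O(b)$, if $|a|\le Cb$ for a constant $C$, and $a\asymp b$ if $a\preceq b\preceq a$. Constants may depend on $\Phi$, on $\nu$ and on fixed exponents. In almost sure asymptotic statements they may also depend on $\omega$. Balls are open and Euclidean, and
$$\An(x,r,t)=\{y\in\R^d:\big||y-x|-r\big|<t\}.$$
Expectation with respect to $\nu$ is denoted by $\E$, and $\F_n$ is the $\sigma$-algebra generated by $\omega|_n$. When $\omega$ is given, $x$ denotes $\pi\omega$.

\section{Proof of Theorem \ref{Main theorem}}

After rescaling we may assume that $\Diam(X)=1$, so that $\Diam(X_I)\le\lambda^{|I|}$. We use the following standard properties of Gibbs measures, see \cite[Chapter 1]{Bow}.
\begin{itemize}
\item For every Borel function $F\ge0$ on $\Sigma$ and every $n\ge0$,
\begin{equation}\label{quasi}
\E(F\circ\sigma^n\mid\F_n)\asymp\E F.
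\end{equation}
\item There is $\theta\in(0,1)$ such that for all integrable $F$ and all $n,m\ge0$,
\begin{equation}\label{mixing}
|\E(F\circ\sigma^{n+m}\mid\F_n)-\E F|\preceq\theta^m\,\E|F|.
\end{equation}
In particular $\nu$ is ergodic.
\end{itemize}
We are free to increase $\theta$ within $(0,1)$. Both estimates can be applied separately on each cylinder of length $n$, so the choice of $F$ may depend on $\omega|_n$.

Our upper bounds for $\mu$ come from the next lemma. For balls this is a well known argument, compare \cite{FL}.

\begin{lemma}\label{avoid}
For $a\in(0,1)$ and $\ell\in\N$ there is $\delta>0$ with the following property. Let $E\subset\R^d$ be Borel and $t>0$. Suppose that for each word $I$ with $a^{|I|}>t$ there is $J\in\D^\ell$ with $X_{IJ}\cap E=\emptyset$. Then $\mu(E)\le t^\delta$.
\end{lemma}
\begin{proof}
By \eqref{quasi} there is $c\in(0,1)$ with $\nu([IJ])\ge c\,\nu([I])$ for all $I$ and all $J\in\D^\ell$. Let $k\ge0$ be least with $a^{k\ell}\le t$. Consider the total mass of the words $I\in\D^{j\ell}$ for which $X_I$ meets $E$. For $j<k$, it is multiplied by at most $1-c$ when $j$ is replaced by $j+1$. So $\mu(E)\le(1-c)^k\le t^\delta$, where $a^{\ell\delta}=1-c$.
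\end{proof}

As $X$ is not a point, there are words $J_1,J_2$ of equal length such that $X_{J_1}$ and $X_{J_2}$ are at distance $\eta>0$. If $\lambda_0^{|I|}>2r/\eta$, a ball of radius $r$ misses one of $X_{IJ_1}$ and $X_{IJ_2}$. Lemma \ref{avoid} therefore gives $s\in(0,1]$ such that
\begin{equation}\label{Frostman}
\mu(B(y,r))\preceq r^s\qquad(y\in\R^d,\ r>0).
\end{equation}
In the other direction, $B(\pi\omega,r)\supset X_{\omega|_n}$ when $\lambda^n<r$. So by \eqref{Gibbs} there is $\beta\ge1$ such that
\begin{equation}\label{lower}
r^\beta\preceq\mu(B(y,r))\qquad(y\in X,\ 0<r\le1).
\end{equation}

We can now prove the first assertion of Theorem \ref{Main theorem}. Since $\phi_i$ is a contraction,
$$\pi^{-1}B(\phi_i(y),r)\supset[i]\cap\sigma^{-1}\pi^{-1}B(y,r)\qquad(y\in X).$$
By \eqref{quasi} we get $\mu(B(y,r))\preceq\mu(B(\phi_i(y),r))$. Thus the set $\{\omega:\Psi_\infty(\pi\omega)=\infty\}$ contains its preimage under $\sigma$. By ergodicity it has measure $0$ or $1$.

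From now on $\varepsilon_n=\lambda^{\lfloor n/4\rfloor}$. A \emph{choice of centres} is a sequence of points $c_n(\omega)\in X_{\omega|_{\lfloor n/4\rfloor}}$ such that $c_n$ depends only on $\omega|_{\lfloor n/4\rfloor}$. It always satisfies $|c_n-x|\le\varepsilon_n$.

\subsection{Proof of Theorem \ref{Main theorem}.1. (Convergence part)}
The measure $\mu$ need not be doubling. The following lemma is our substitute.

\begin{lemma}\label{dilation}
Let $a\ge1$. For $\mu$-almost every $x$ with $\Psi_\infty(x)<\infty$ we have $\sum_n\mu(B(x,a\varphi(n)))<\infty$.
\end{lemma}
\begin{proof}
By \eqref{lower} we may assume $\varphi(n)\to0$. Fix $M$, and let $\mu'$ be the restriction of $\mu$ to $\{\Psi_\infty\le M\}$. Given $r>0$, partition $\R^d$ into a grid of cubes $Q$ of diameter $r/2$. The number of cubes within distance $ar$ of a given one is bounded in terms of $a$ and $d$. Using $2uv\le u^2+v^2$ we obtain
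$$\int\mu'(B(x,ar))\,d\mu'\le\sum_{\mathrm{dist}(Q,Q')\le ar}\mu'(Q)\mu'(Q')\preceq\sum_Q\mu'(Q)^2\le\int\mu'(B(x,r))\,d\mu'.$$
Take $r=\varphi(n)$ and sum over $n$. The right hand sides add up to at most $M$, so $\sum_n\mu'(B(x,a\varphi(n)))<\infty$ for $\mu'$-almost every $x$. By the density theorem for Radon measures \cite[Corollary 2.14]{Mat}, for $\mu'$-almost every $x$ we have $\mu(B(x,r))\le2\mu'(B(x,r))$ for all small $r$. Letting $M\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{BC}
Let $A_n(\omega)\subset\Sigma$ be Borel sets such that $A_n$ depends only on $\omega|_n$. For almost every $\omega$ with $\sum_n\nu(A_n(\omega))<\infty$, there are only finitely many $n$ with $\sigma^n\omega\in A_n(\omega)$.
\end{lemma}
\begin{proof}
Let $w_n$ be the indicator of the event $\sum_{k\le n}\nu(A_k(\omega))\le M$, which belongs to $\F_n$. By \eqref{quasi},
$$\E\sum_nw_n\one_{A_n(\omega)}(\sigma^n\omega)\preceq\E\sum_nw_n\nu(A_n(\omega))\le M.$$
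So the conclusion holds for almost every $\omega$ with $\sum_n\nu(A_n(\omega))\le M$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main theorem}.1]
Fix a choice of centres and let $A_n=\pi^{-1}B(c_n,\varphi(n)+\varepsilon_n)$. If $|\pi\sigma^n\omega-x|<\varphi(n)$ then $\sigma^n\omega\in A_n$. Moreover
$$\nu(A_n)\le\mu(B(x,\varphi(n)+2\varepsilon_n))\le\mu(B(x,2\varphi(n)))+\mu(B(x,4\varepsilon_n)).$$
This is almost surely summable, by Lemma \ref{dilation} and \eqref{Frostman}. Now apply Lemma \ref{BC}.
\end{proof}

\subsection{Proof of Theorem \ref{Main theorem}.2. (Divergence part)}
We first prove a counting statement for targets that are known in advance. It will also be used for Theorems \ref{Counting theorem} and \ref{Dimension theorem}.

For $A\subset\Sigma$, let $\partial_mA$ be the union of the cylinders of length $m$ that meet both $A$ and its complement. Given $K\ge2$, we say that a Borel set $A$ is \emph{$K$-regular} if $\nu(\partial_mA)\le K\theta^m$ for all $m\ge0$. In that case, for every Borel set $B$ and every $m\ge0$,
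\begin{equation}\label{covariance}
|\nu(A\cap\sigma^{-m}B)-\nu(A)\nu(B)|\le\kappa_m\nu(B),\qquad\kappa_m:=C\min\{1,K\theta^{m/2}\},
\end{equation}
where $C$ does not depend on $K$. Indeed, the bound $\nu(B)$ is trivial. For the other bound, approximate $A$ from inside and from outside by unions of cylinders of length $\lfloor m/2\rfloor$ and apply \eqref{mixing}. Note that $\sum_{m\ge0}\kappa_m\preceq\log K$.

A \emph{sequence of targets} is a sequence of sets $A_n=A_n(\omega)\subset\Sigma$ such that $A_n$ is a union of cylinders of length $n$ and depends only on $\omega|_{\lfloor n/4\rfloor}$. To it we associate the random variables
$$\xi_n=\one_{A_n(\omega)}(\sigma^n\omega),\quad p_n=\nu(A_n(\omega)),\quad\bar\xi_n=\xi_n-p_n,\quad P_N=\sum_{n=1}^Np_n,\quad S_N=\sum_{n=1}^N\bar\xi_n.$$
Thus $p_n$ is $\F_{\lfloor n/4\rfloor}$-measurable and $\xi_n$ is $\F_{2n}$-measurable. When $P_N\to\infty$ almost surely, we define the stopping times
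$$\tau(t)=\min\{N\ge0:P_N\ge t\}.$$
They satisfy $t\le P_{\tau(t)}<t+1$ and $\{\tau(t)=j\}\in\F_{\lfloor j/4\rfloor}$.

\begin{proposition}\label{Target proposition}
Let $K\ge2$, and let $(A_n)$ be a sequence of $K$-regular targets such that $P_N\to\infty$ almost surely.
\begin{enumerate}
\item Almost surely $S_N=O(\sqrt{P_N\log\log P_N})$.
\item Suppose also that, almost surely, $p_n\to0$ and for each $m\ge1$ we have $A_n\cap\sigma^{-m}A_{n+m}=\emptyset$ for all large $n$. Then $S_N/\sqrt{2P_N\log\log P_N}$ almost surely has upper limit $1$ and lower limit $-1$. Moreover $S_{\tau(t)}/\sqrt t$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{proposition}

We prepare the proof with two lemmas about a single block. In both, $(A_n)$ is a sequence of targets with $P_N\to\infty$ almost surely. We fix $0\le a<b$ with $L:=b-a\ge1$, and let $w_n$ be the indicator of the event
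$$\{\tau(a)<n\le\tau(b)\}=\{a\le P_{n-1}<b\}\in\F_{\lfloor n/4\rfloor}.$$
Then
\begin{equation}\label{block mass}
L-1\le\sum_nw_np_n\le L+1.
\end{equation}
We assume only that $A_n$ is $K$-regular whenever $w_n=1$.

\begin{lemma}\label{moments}
For each $q\in\N$ we have $\E(\sum_nw_n\xi_n)^q\preceq L^q$. The constant depends on $q$ and $K$, but not on $a$ or $b$.
\end{lemma}
\begin{proof}
Let $U_l=\sum_{2^l\le n<2^{l+1}}w_n\xi_n$, which is $\F_{2^{l+2}}$-measurable. The targets and weights occurring in $U_l$ are determined by $\omega|_{2^l}$. For $n_1\le\dots\le n_q$ in this range with all $w_{n_i}=1$, \eqref{quasi} and repeated use of \eqref{covariance} give
$$\E(\xi_{n_1}\cdots\xi_{n_q}\mid\F_{2^l})\preceq p_{n_q}\prod_{i=1}^{q-1}\big(p_{n_i}+\kappa_{n_{i+1}-n_i}\big).$$
Sum over $n_1$, then over $n_2$, and so on. By \eqref{block mass} we get
$$\E(U_l^q\mid\F_{2^l})\preceq L^{q-1}\sum_{2^l\le n<2^{l+1}}w_np_n.$$
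Using \eqref{block mass} again, for every $k\ge0$ and $q\ge1$,
\begin{equation}\label{tail}
\E\Big(\sum_{l\ge k}U_l^q\,\Big|\,\F_{2^k}\Big)\preceq L^q.
\end{equation}
Now $(\sum_{l\textrm{ even}}U_l)^q$ is a linear combination, with coefficients depending only on $q$, of the sums
$$\sum_{l_1<\dots<l_k,\ l_i\textrm{ even}}U_{l_1}^{q_1}\cdots U_{l_k}^{q_k},\qquad q_1+\dots+q_k=q,\quad q_i\ge1.$$
Conditioning on $\F_{2^{l_{k-1}+2}}$ and applying \eqref{tail} removes the sum over $l_k$, at the cost of a factor $O(L^{q_k})$. Repeating this shows that each such sum has expectation $O(L^q)$. The odd values of $l$ are handled in the same way.
\end{proof}

For $n<n'$ put $C_{n,n'}=\nu(A_n\cap\sigma^{-(n'-n)}A_{n'})-p_np_{n'}$, and let
$$\Delta=L\max_nw_np_n+\sum_{n<n'}w_nw_{n'}|C_{n,n'}|.$$
By \eqref{covariance} and \eqref{block mass} we have $\Delta\preceq L\log K$.

\begin{lemma}\label{variance}
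Let $Z=S_{\tau(b)}-S_{\tau(a)}$. With constants independent of $K$, $a$ and $b$,
$$\big|\E(Z^2\mid\F_{\tau(a)})-L\big|\preceq\log K+\E(\Delta\mid\F_{\tau(a)}).$$
In particular $\E(Z^2\mid\F_{\tau(a)})\preceq L\log K$.
\end{lemma}
\begin{proof}
We work on the event $\tau(a)=j$. There the conditioning is on $\F_j$, and $Z=\sum_{n>j}w_n\bar\xi_n$. By Lemma \ref{moments} we may expand $Z^2$ and take expectations term by term.

Suppose first that $n'>3n$, and let $u=\lfloor2n'/3\rfloor\ge2n>j$. Then $w_n$, $w_{n'}$, $\bar\xi_n$ and $A_{n'}$ are determined by $\omega|_u$, and $\E(\bar\xi_{n'}\mid\F_u)=O(\theta^{n'/3})$ by \eqref{mixing}. So these pairs contribute $O(\sum_{n'}n'\theta^{n'/3})=O(1)$ in total.

Now suppose that $n\le n'\le3n$, and let $u=\max\{j,\lfloor3n/4\rfloor\}$. Both weights and both targets are determined by $\omega|_u$. We have $\bar\xi_n\bar\xi_{n'}=F\circ\sigma^n$, where
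$$F=(\one_{A_n}-p_n)(\one_{A_{n'}}\circ\sigma^{n'-n}-p_{n'}).$$
With $\omega|_u$ fixed, the integral of $F$ is $C_{n,n'}$ if $n<n'$, and $p_n-p_n^2$ if $n=n'$. When $w_n=1$, the integral of $|F|$ is at most $(4p_n+\kappa_{n'-n})p_{n'}$ by \eqref{covariance}. By \eqref{mixing}, replacing each $\E(\bar\xi_n\bar\xi_{n'}\mid\F_u)$ by the integral of $F$ causes a total error bounded by a constant times
$$\sum_{n>j}(\theta^{n-j}+\theta^{n/4})\,w_n\sum_{n'\ge n}w_{n'}(4p_n+\kappa_{n'-n})p_{n'}\preceq L\max_nw_np_n+\log K.$$
What remains is
$$\sum_nw_n(p_n-p_n^2)+2\sum_{n<n'\le3n}w_nw_{n'}C_{n,n'}=L+O(1+\Delta).$$
Taking conditional expectations with respect to $\F_j$ proves the lemma.
\end{proof}

We also need two classical facts about martingales. The first is a special case of Stout's law of the iterated logarithm \cite{Sto}, and the second of the martingale central limit theorem \cite[Corollary 3.1]{HH}.

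\begin{lemma}\label{martingale}
Let $t_k$ be positive numbers increasing to infinity. Let $(D_i)$ be martingale differences for a filtration $(\G_i)$, with $|D_i|\le Ct_i^{4/9}$ for a constant $C$. Put $V_k=\sum_{i\le k}\E(D_i^2\mid\G_{i-1})$.
\begin{enumerate}
\item If $\liminf_kV_k/t_k>0$ almost surely, then $\sum_{i\le k}D_i/\sqrt{2V_k\log\log V_k}$ almost surely has upper limit $1$ and lower limit $-1$.
\item If $V_k/t_k\to1$ almost surely, then $\sum_{i\le k}D_i/\sqrt{t_k}$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Target proposition}]
In this proof constants may depend on $K$.

\emph{Step 1: a martingale close to $S_j$.} For $n>j$, conditioning first on $\F_{\max\{j,\lfloor n/4\rfloor\}}$ and using \eqref{mixing} gives $\E(\bar\xi_n\mid\F_j)=O(\theta^{n-j}+\theta^{3n/4})$. Therefore the series
$$M_j=\sum_{n\ge1}\E(\bar\xi_n\mid\F_j)$$
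converges uniformly for each $j$ and defines a martingale. For $n\le j$ we have $\E(\bar\xi_n\mid\F_j)=\bar\xi_n$ unless $\sigma^n\omega\in\partial_{j-n}A_n$. Let $\Gamma_j$ be the number of $n\le j$ with $\sigma^n\omega\in\partial_{j-n}A_n$. Then
$$|M_j-S_j|\le\Gamma_j+O(1).$$
The set $\partial_{j-n}A_n$ is empty when $n\le j/2$. So if $\Gamma_j>l$, then $\sigma^n\omega\in\partial_{j-n}A_n$ for some $n$ with $j/2<n\le j-l$. For a given $n$, the probability of this conditional on $\F_n$ is $O(\theta^{j-n})$, by \eqref{quasi} and regularity. Hence $\nu(\Gamma_j>l\mid\F_{\lfloor j/4\rfloor})\preceq\theta^l$.

Let $\tau$ be any finite stopping time with $\{\tau=j\}\in\F_{\lfloor j/4\rfloor}$ for all $j$. Summing over the values of $\tau$ gives, uniformly in $\tau$,
\begin{equation}\label{approximation}
\nu(|M_\tau-S_\tau|>l)\preceq\theta^l\qquad(l\ge0).
\end{equation}
This applies to $\tau(t)$ and to $\min\{\tau(t),j\}$. Together with Lemma \ref{moments} for $a=0$ and $b=t\ge1$, it shows that the stopped martingale $(M_{\min\{\tau(t),j\}})_j$ is bounded in $L^2$. So the optional stopping theorem is valid at the times $\tau(t)$.

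\emph{Step 2: conditional variances.} Put
$$t_i=i^{3/2},\qquad L_i=t_i-t_{i-1}\asymp i^{1/2},\qquad\tau_i=\tau(t_i),\qquad\G_i=\F_{\tau_i}.$$
By Step 1, the variables $D_i=M_{\tau_i}-M_{\tau_{i-1}}$ are martingale differences for $(\G_i)$. By \eqref{approximation} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{sum}
S_{\tau_k}=\sum_{i\le k}D_i+O(\log k).
\end{equation}
Let $Z_i$ and $\Delta_i$ be the variables $Z$ and $\Delta$ for $a=t_{i-1}$ and $b=t_i$. Lemma \ref{variance} gives $\E(Z_i^2\mid\G_{i-1})\preceq L_i$.

We claim that under the hypothesis of part (2), $\Delta_i/L_i\to0$ almost surely. Fix $m_0$. The pairs with $n'-n>m_0$ contribute at most $(L_i+1)\sum_{m>m_0}\kappa_m$ to $\Delta_i$. For large $i$, the other pairs have $C_{n,n'}=-p_np_{n'}$. Since $p_n\to0$, they contribute $o(L_i)$, as does the first term of $\Delta_i$. Letting $m_0\to\infty$ proves the claim. The variables $\Delta_i/L_i$ are uniformly bounded. So the dominated convergence theorem for conditional expectations along a filtration (Hunt's lemma) gives $\E(\Delta_i/L_i\mid\G_{i-1})\to0$ almost surely. By Lemma \ref{variance} we then have $\E(Z_i^2\mid\G_{i-1})\sim L_i$.

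By \eqref{approximation}, each moment of $D_i-Z_i$ is bounded uniformly in $i$. By Jensen's inequality the same is true of $\E((D_i-Z_i)^2\mid\G_{i-1})$. Markov's inequality and the Borel--Cantelli lemma show that the latter is almost surely $o(L_i)$. Also, Lemma \ref{moments} gives $\E|D_i|^q\preceq i^{q/2}$ for every $q$. We truncate by setting
$$D_i'=D_i\one_{\{|D_i|\le i^{2/3}\}}-\E\big(D_i\one_{\{|D_i|\le i^{2/3}\}}\mid\G_{i-1}\big).$$
Then $|D_i'|\le2t_i^{4/9}$, and
$$\E(D_i-D_i')^2\le\E\big(D_i^2\one_{\{|D_i|>i^{2/3}\}}\big)\le i^{-20}\,\E D_i^{32}\preceq i^{-4}.$$
Hence $\sum_i|D_i-D_i'|$ and $\sum_i\E((D_i-D_i')^2\mid\G_{i-1})$ are almost surely finite. In particular \eqref{sum} holds with $D_i'$ in place of $D_i$. Let $V_k=\sum_{i\le k}\E(D_i'^{\,2}\mid\G_{i-1})$. By the conditional Minkowski inequality, almost surely $V_k=O(t_k)$, and under the hypothesis of part (2) almost surely $V_k\sim t_k$.

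\emph{Step 3: conclusion.} Under the hypothesis of part (2), Lemma \ref{martingale} and \eqref{sum} give both limit laws along the times $\tau_k$.

For part (1), enlarge the probability space and the filtration by independent uniform signs $\zeta_i$. Lemma \ref{martingale}(1) applies both to $D_i'+\zeta_i\sqrt{L_i}$ and to $\zeta_i\sqrt{L_i}$, whose conditional variances add up to $V_k+t_k$ and $t_k$ respectively. Subtracting, we find that $S_{\tau_k}=O(\sqrt{t_k\log\log t_k})$ almost surely.

It remains to interpolate. If $\tau_k\le N\le\tau_{k+1}$ then $P_N\sim t_k$, and since $\xi_n\ge0$,
$$S_{\tau_k}-L_{k+1}-1\le S_N\le S_{\tau_{k+1}}+L_{k+1}+1.$$
As $L_{k+1}\preceq t_k^{1/3}$, the almost sure statements extend to all $N$. For $t_k\le t<t_{k+1}$, the same inequalities place $S_{\tau(t)}/\sqrt t$ between two variables that converge in distribution to a standard normal variable. So it has the same limit law.
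\end{proof}

To apply Proposition \ref{Target proposition} we turn balls into targets. Take a choice of centres $c_n$, and radii $r_n>0$ depending only on $\omega|_{\lfloor n/4\rfloor}$. The \emph{associated targets} are
$$A_n=\bigcup\big\{[I]:I\in\D^n,\ X_I\cap B(c_n,r_n)\ne\emptyset\big\}.$$
With the convention that a ball of non-positive radius is empty, they satisfy
\begin{equation}\label{sandwich}
\pi^{-1}B(x,r_n-\varepsilon_n)\subset\pi^{-1}B(c_n,r_n)\subset A_n\subset\pi^{-1}B(x,r_n+2\varepsilon_n).
\end{equation}
If a cylinder $[I]$ meets both $A_n$ and its complement, then $|I|<n$, and $X_I$ meets both $B(c_n,r_n)$ and its complement. Hence
\begin{equation}\label{boundary}
\nu(\partial_mA_n)\le\mu(\An(c_n,r_n,2\lambda^m)).
\end{equation}
The next lemma shows that good radii are always available.

\begin{lemma}\label{good radius}
For $c\in X$ and $r,v>0$ there is $r'\in[r,r+v]$ such that $\mu(\An(c,r',t))\le8t/v$ for all $t>0$. When $v=r$, this radius satisfies $\mu(\An(c,r',t))\preceq t^{s/2}$ uniformly in $c$, $r$ and $t$.
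\end{lemma}
\begin{proof}
Consider the image of $\mu$ under $y\mapsto|y-c|$, a probability measure on $\R$. By the weak type inequality, its centred Hardy--Littlewood maximal function exceeds $4/v$ on a set of length at most $3v/4$. Any $r'\in[r,r+v]$ outside this set satisfies the first claim.

For the second claim we may assume $t\le1$. If $r\ge\sqrt t$ then $8t/r\le8t^{s/2}$. Otherwise the annulus lies in $B(c,3\sqrt t)$, and we use \eqref{Frostman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main theorem}.2]
Fix a choice of centres. Choose $r_n\in[\varphi(n)/4,\varphi(n)/2]$ by Lemma \ref{good radius}, with $c=c_n$ and $r=v=\varphi(n)/4$. If we take $\theta\ge\lambda^{s/2}$, then \eqref{boundary} shows that the associated targets are $K$-regular for a fixed $K$.

Call $n$ \emph{negligible} if $\varphi(n)<8\varepsilon_n$. By \eqref{Frostman} and \eqref{sandwich}, both $\mu(B(x,\varphi(n)))$ and $p_n$ are summable over the negligible $n$. For all other $n$, \eqref{sandwich} gives $p_n\ge\mu(B(x,\varphi(n)/8))$. By Lemma \ref{dilation} applied to $\varphi/8$, the series $\sum_n\mu(B(x,\varphi(n)/8))$ diverges almost surely. Thus $P_N\to\infty$ almost surely. We note for later that this paragraph used only that $\varphi(n)/4\le r_n\le\varphi(n)$.

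By Proposition \ref{Target proposition}(1), almost surely $\xi_n=1$ for infinitely many $n$. By Lemma \ref{BC}, only finitely many of these $n$ are negligible. For the others, \eqref{sandwich} gives $|\pi\sigma^n\omega-x|<\varphi(n)/2+2\varepsilon_n<\varphi(n)$.
\end{proof}

\section{Proof of Theorem \ref{Counting theorem}}

To count solutions we must use the radius $\varphi(n)$ itself, so we need to control all annuli about a typical point. For conformal systems with the open set condition, such an estimate is proved in \cite{HLV} by means of a rigidity theorem. For self-similar measures see also \cite{BHZ}. The argument below is direct and needs no separation.

\begin{lemma}\label{annuli}
Suppose that $\Phi$ is conformal, or that $\Phi$ is affine, or that $d\le2$. Then there is $\delta>0$ such that for $\mu$-almost every $x$,
$$\sup_{r,t>0}t^{-\delta}\mu(\An(x,r,t))<\infty.$$
\end{lemma}
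\begin{proof}
It suffices to consider $x\in X$ and $t\le1$. We may then assume $r\le2$, as otherwise the annulus misses $X$.

\emph{Case 1: $d\le2$.} We regard $X$ as a subset of $\R^2$. Let $x,x'\in X$ with $|x-x'|\ge\sqrt t$. Choose orthonormal coordinates in which $x=0$ and $x'$ lies on the first axis. A point $y\in X\cap\An(x,r,t)\cap\An(x',r',t)$ satisfies $|y|^2=r^2+O(t)$ and $|y-x'|^2=r'^2+O(t)$. Subtracting these determines $y_1$ up to $O(\sqrt t)$, and then the first determines $y_2^2$ up to $O(\sqrt t)$. So all such points lie in two balls of radius $O(t^{1/4})$, and \eqref{Frostman} gives
$$\mu\big(\An(x,r,t)\cap\An(x',r',t)\big)\preceq t^{s/4}.$$

Call $x\in X$ \emph{$t$-bad} if $\mu(\An(x,r,t))>t^{s/10}$ for some $r$. Suppose there were $k=\lceil2t^{-s/10}\rceil$ such points at mutual distances at least $\sqrt t$. The union of the corresponding annuli would have measure at least
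$$kt^{s/10}-O(k^2t^{s/4})\ge2-O(t^{s/20}),$$
which is impossible for small $t$. Hence the $t$-bad points are covered by fewer than $k$ balls of radius $\sqrt t$, whose total measure is $O(t^{2s/5})$. By the Borel--Cantelli lemma, almost every $x$ is $2^{-j}$-bad for only finitely many $j$. This proves the lemma with $\delta=s/10$.

\emph{Case 2: $\Phi$ is affine, or $\Phi$ is conformal and $d\ge3$.} In the affine case let $\mathcal Q$ be the space of polynomials of degree at most two, and put $\psi_i=1$. In the conformal case let $\mathcal Q$ be the span of $1,y_1,\dots,y_d,|y|^2$. By Liouville's theorem (see \cite{Har} for $C^1$ maps), each $\phi_i$ is then either a similarity, or a similarity composed with an inversion centred at a point $a_i\notin X$. Put $\psi_i=1$ or $\psi_i(y)=|y-a_i|^2$ accordingly. In all cases $\psi_i\asymp1$ on $X$, and
$$\mathcal L_iq=\psi_i\cdot(q\circ\phi_i)$$
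defines an injective, hence bijective, linear map of $\mathcal Q$ to itself.

Let $\mathcal Q_X$ be the space of restrictions to $X$ of elements of $\mathcal Q$, with the supremum norm $\|\cdot\|$. Since $\phi_i(X)\subset X$, the map $\mathcal L_i$ induces a linear map of $\mathcal Q_X$. This map is surjective, and therefore invertible because $\mathcal Q_X$ has finite dimension. So there is $a\in(0,1)$ such that for all $q\in\mathcal Q_X$ and all words $I=(i_1,\dots,i_n)$, the function $q_I=\mathcal L_{i_n}\cdots\mathcal L_{i_1}q$ satisfies
$$\|q_I\|\ge a^{n/2}\|q\|\qquad\textrm{and}\qquad|q\circ\phi_I|\ge a^{n/2}|q_I|\ \textrm{ on }X.$$
The unit ball of $\mathcal Q_X$ is equicontinuous. So there is $\ell$ such that each $q\in\mathcal Q_X$ satisfies $|q|\ge\|q\|/2$ on $X_J$ for some $J\in\D^\ell$. Applying this to $q_I$, we find for every $I$ some $J\in\D^\ell$ with
$$|q|\ge a^{|I|}\|q\|/2\quad\textrm{on }X_{IJ}.$$

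Take $q(y)=|y-x|^2-r^2$. Some $y\in X$ has $|y-x|\ge1/2$. Then $q(y)-q(x)\ge1/4$, so $\|q\|\ge1/8$. On $X\cap\An(x,r,t)$ we have $|q|\le3t$. Thus $X_{IJ}$ misses the annulus whenever $a^{|I|}>48t$. Lemma \ref{avoid} now gives $\mu(\An(x,r,t))\le(48t)^\delta$ for every $x\in X$.
\end{proof}

The next lemma compares the associated targets with the original problem.

\begin{lemma}\label{comparison}
Let $(A_n)$ be the targets associated with centres $c_n$ and radii $r_n$, and let $v_n\ge0$ be real numbers. For almost every $\omega$ such that $|r_n-\varphi(n)|\le v_n$ for all $n$ and
$$\sum_n\mu(\An(x,\varphi(n),v_n+4\varepsilon_n))<\infty,$$
we have $R_N=\sum_{n\le N}\xi_n+O(1)$ and $\Psi_N=P_N+O(1)$.
\end{lemma}
\begin{proof}
For such $\omega$, \eqref{sandwich} shows that the symmetric difference of $A_n$ and $\pi^{-1}B(x,\varphi(n))$ is contained in
$$A_n':=\pi^{-1}\An(c_n,\varphi(n),v_n+3\varepsilon_n)\subset\pi^{-1}\An(x,\varphi(n),v_n+4\varepsilon_n).$$
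So $\sum_n\nu(A_n')<\infty$, which gives the second claim. The first follows from Lemma \ref{BC} applied to the sets $A_n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counting theorem}]
Let $\delta$ be as in Lemma \ref{annuli}. For $M\ge1$ consider the closed set
$$G_M=\{y\in X:\mu(\An(y,r,t))\le Mt^\delta\textrm{ for all }r,t>0\}.$$
Then $\mu(G_M)\to1$ as $M\to\infty$. Fix $M$. If $X_{\omega|_{\lfloor n/4\rfloor}}$ meets $G_M$, choose $c_n$ in the intersection and put $r_n=\varphi(n)$. Otherwise choose $c_n$ and $r_n$ as in the proof of Theorem \ref{Main theorem}.2. Take $\theta\ge\max\{\lambda^\delta,\lambda^{s/2}\}$. By \eqref{boundary}, the associated targets are $K$-regular for some $K$ depending on $M$. Since $\varphi(n)/4\le r_n\le\varphi(n)$, we know that $P_N\to\infty$ almost surely. So Proposition \ref{Target proposition}(1) applies.

Suppose that $\varphi(n)\to0$. We check the hypothesis of Proposition \ref{Target proposition}(2). By \eqref{sandwich} and \eqref{Frostman} we have $p_n\to0$. If $\omega'\in A_n\cap\sigma^{-m}A_{n+m}$ and $I=\omega'|_m$, then both $\pi\sigma^m\omega'$ and its image $\pi\omega'$ under $\phi_I$ are within $o(1)$ of $x$ as $n\to\infty$. If this happens for a fixed $m$ and infinitely many $n$, then $x$ is the fixed point of $\phi_I$ for some $I\in\D^m$. There are countably many such points, and $\mu$ has no atoms by \eqref{Frostman}. So the hypothesis holds.

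If $x\in G_M$ then $r_n=\varphi(n)$ for all $n$, and Lemma \ref{comparison} applies with $v_n=0$. Hence, for almost every such $\omega$,
$$R_N-\Psi_N=S_N+O(1)\qquad\textrm{and}\qquad\Psi_N=P_N+O(1).$$
Letting $M\to\infty$ gives all the almost sure statements of the theorem.

Finally, given $\varepsilon>0$, choose $M$ and then $C$ so that with probability at least $1-\varepsilon$ both errors in Lemma \ref{comparison} are at most $C$ for all $N$. On this event, for $t>C$, we have $\tau(t-C)\le N_t\le\tau(t+C)$, and therefore
$$S_{\tau(t-C)}-2C\le R_{N_t}-t\le S_{\tau(t+C)}+2C+1.$$
The central limit theorem now follows from Proposition \ref{Target proposition}(2) on letting $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{Dimension theorem}}

The change between dimensions three and four has the same source as in the unit distance problem. In $\R^3$ there are no two triples of points with all nine distances between them equal, a fact used by Erd\H{o}s \cite{Erd}. In $\R^4$ there is Lenz's configuration of two orthogonal circles, also described in \cite{Erd}.

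\subsection{Proof of Theorem \ref{Dimension theorem}.1. (Dimension at most three)}

\begin{lemma}\label{average}
If $d\le3$ then $\int\mu(\An(x,r,t))\,d\mu(x)\preceq t^\delta$ for all $r,t>0$, where $\delta=s/63$.
\end{lemma}
\begin{proof}
We may assume that $d=3$, that $t$ is small and that $r\le2$. Let $p$ denote the integral. Consider the points $(x_1,x_2,x_3,y_1,y_2,y_3)\in X^6$ with $||x_i-y_j|-r|<t$ for all $i,j$. By two applications of Jensen's inequality, they have $\mu^6$-measure at least $p^9$. Put $\eta=t^{1/7}$. We claim that for each such point, two of the $x_i$ or two of the $y_j$ are at distance less than $\eta$. By \eqref{Frostman} this gives $p^9\preceq\eta^s$, as required.

Suppose the claim fails, and put $u_i=x_i-x_3$ and $v_j=y_j-y_3$ for $i,j\in\{1,2\}$. The points $x_i$ are within $t$ of three points on the sphere of radius $r$ about $y_1$. Those three points form a triangle with sides at least $\eta/2$ and circumradius at most $2$, so its area is at least $\eta^3/64$. As $t=o(\eta^3)$, it follows that $\eta^3\preceq|u_1\times u_2|$. Likewise $\eta^3\preceq|v_1\times v_2|$. On the other hand,
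$$2u_i\cdot v_j=|x_i-y_3|^2+|x_3-y_j|^2-|x_i-y_j|^2-|x_3-y_3|^2=O(t).$$
Hence $(u_1\times u_2)\times v_j=(u_1\cdot v_j)u_2-(u_2\cdot v_j)u_1=O(t)$. So $v_1$ and $v_2$ lie within $O(t/\eta^3)$ of the line spanned by $u_1\times u_2$, and $|v_1\times v_2|\preceq t/\eta^3=\eta^4$. For small $t$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dimension theorem}.1]
With $\beta$ from \eqref{lower} and $\delta$ from Lemma \ref{average}, put
$$b_n=\min\{1,\varphi(n)\}^\beta,\qquad\bar b_n=1+\sum_{k\le n}b_k,\qquad v_n=\big(b_n/\bar b_n^2\big)^{1/\delta}.$$
Then $v_n\le\varphi(n)$, and $\sum_nv_n^\delta\le\sum_n(1/\bar b_{n-1}-1/\bar b_n)\le1$. Fix a choice of centres, choose $r_n\in[\varphi(n),\varphi(n)+v_n]$ by Lemma \ref{good radius}, and form the associated targets. By Lemma \ref{average}, the series in Lemma \ref{comparison} has finite expectation. So almost surely $P_N=\Psi_N+O(1)\to\infty$, and it suffices to prove that $\sum_{n\le N}\xi_n\sim P_N$.

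For $0<t\le1$ we have
$$\mu(\An(c_n,r_n,t))\preceq\min\{t/v_n,(\varphi(n)+t)^s\}\preceq\bar b_n^{2/\delta}\,t^{s\delta/(2\beta)}.$$
Here we used the second term of the minimum when $\varphi(n)\le t^{\delta/(2\beta)}$. Otherwise $b_n^{1/\delta}\ge\sqrt t$, and we used the first. The final bound is trivial for $t>1$. Taking $\theta\ge\lambda^{s\delta/(2\beta)}$, we see from \eqref{boundary} that $A_n$ is $C\bar b_n^{2/\delta}$-regular for a constant $C$.

By \eqref{sandwich} and \eqref{lower} we have $b_n\preceq p_n$, and so $\bar b_n\preceq1+P_n$. Thus the targets with $n\le\tau(k^2)$ are $K$-regular with $K\preceq k^{4/\delta}$. Lemma \ref{variance}, with $a=0$ and $b=k^2$, gives
$$\E S_{\tau(k^2)}^2\preceq k^2\log k\qquad(k\ge2).$$
By Chebyshev's inequality and the Borel--Cantelli lemma, $S_{\tau(k^2)}=o(k^2)$ almost surely. This is the required asymptotic along $N=\tau(k^2)$. It extends to all $N$, because $\sum_{n\le N}\xi_n$ and $P_N$ are non-decreasing.
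\end{proof}

\subsection{Proof of Theorem \ref{Dimension theorem}.2. (Dimension at least four)}
We place a copy of Lenz's configuration at each of a sparse sequence of scales. We then perturb it according to whether the orbit is going to return at that scale.

\begin{proof}[Proof of Theorem \ref{Dimension theorem}.2]
It suffices to work in $\R^4=\mathbb C^2$. Let $\D=\{0,1\}$, let $\nu$ be the uniform Bernoulli measure, and let $\epsilon>0$ be a small absolute constant. The implied constants in the distance estimates below do not depend on $\epsilon$. Define integers by $k_1=n_0=0$ and
$$n_j=n_{j-1}+\lceil2^{k_j}/j\rceil,\qquad k_{j+1}=k_j+n_j+1\qquad(j\ge1).$$
We call the set of integers in $(n_{j-1},n_j]$ the $j$-th block. As $2^{k_j}\ge j$, its length lies between $2^{k_j}/j$ and $2^{k_j+1}/j$.

Let $F_j(\omega)=1$ if $\sigma^n\omega\in[\omega|_{k_j}]$ for some $n$ in the $j$-th block, and let $F_j(\omega)=0$ otherwise. Then $F_j$ depends only on the first $k_j+n_j$ digits. The event $\sigma^n\omega\in[\omega|_k]$ prescribes each of $k$ digits in terms of an earlier digit, so it has probability $2^{-k}$. Therefore $\E F_j\le2/j$. Put
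$$\vartheta_j(\omega)=\sum_{n=k_j+2}^{k_{j+1}}\omega_n\epsilon^{n-k_j-1},\qquad u_j(\omega)=\begin{cases}(e^{i\vartheta_j(\omega)},0)&\textrm{if }\omega_{k_j+1}=0,\\(0,e^{i\vartheta_j(\omega)})&\textrm{if }\omega_{k_j+1}=1,\end{cases}$$
and define
$$\pi\omega=\sum_{j\ge1}\epsilon^{k_j}\big(1-\epsilon^{n_j}F_j(\omega)\big)u_j(\omega).$$
The $j$-th term depends only on $\omega|_{k_{j+1}}$.

Suppose that the longest common prefix of $\omega$ and $\omega'$ has length $l$, where $k_j\le l<k_{j+1}$. In $\pi\omega-\pi\omega'$ the terms before the $j$-th cancel, and those after it contribute $O(\epsilon^{k_{j+1}})=O(\epsilon^{l+1})$. If $F_j(\omega)\ne F_j(\omega')$ then $l<k_j+n_j$, so this difference also contributes $O(\epsilon^{l+1})$. Finally, $\epsilon^{k_j}|u_j(\omega)-u_j(\omega')|$ equals $\sqrt2\,\epsilon^l$ if $l=k_j$, and $\epsilon^l(1+O(\epsilon))$ otherwise. So for small $\epsilon$,
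\begin{equation}\label{embedding}
\epsilon^l/2\le|\pi\omega-\pi\omega'|\le2\epsilon^l.
\end{equation}
Consequently the formula $\phi_i(\pi\omega)=\pi(i\omega)$ defines a bi-Lipschitz system on $Y=X=\pi(\Sigma)$, with $\lambda_0=\epsilon/4$, $\lambda=4\epsilon$ and coding map $\pi$. The sets $\phi_0(X)$ and $\phi_1(X)$ are disjoint, and $\mu$ is Ahlfors regular.

When $l=k_j$, the unit vectors $u_j(\omega)$ and $u_j(\omega')$ are orthogonal. In this case we have the sharper estimate
\begin{equation}\label{Lenz}
|\pi\omega-\pi\omega'|=\epsilon^{k_j}\Big(\sqrt2-\epsilon^{n_j}\frac{F_j(\omega)+F_j(\omega')}{\sqrt2}+O(\epsilon^{n_j+1})\Big).
\end{equation}
For $n$ in the $j$-th block set $\varphi(n)=\epsilon^{k_j}(\sqrt2-\epsilon^{n_j}/3)$ and $k(n)=k_j$. Then $\varphi$ is non-increasing and tends to zero. Let $\omega,\omega'$ be any two sequences, with longest common prefix of length $l$. By \eqref{embedding} and \eqref{Lenz}, we have $|\pi\omega-\pi\omega'|<\varphi(n)$ if and only if
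\begin{equation}\label{ball}
l>k_j,\qquad\textrm{or}\qquad l=k_j\ \textrm{ and }\ F_j(\omega)+F_j(\omega')\ge1.
\end{equation}

Take $\omega'=\sigma^n\omega$. If $l\ge k_j$, then $F_j(\omega)=1$ by definition. Hence
$$R_N(\omega)=\#\{n\le N:\sigma^n\omega\in[\omega|_{k(n)}]\}.$$
For all but countably many $\omega$, this is also the recurrence count for the middle third Cantor set with radii $3^{-k(n)}$. The corresponding balls there have measure $2^{-k(n)}$, and $\sum_n2^{-k(n)}\ge\sum_j1/j=\infty$. So Theorem \ref{Counting theorem} gives $R_N\sim\sum_{n\le N}2^{-k(n)}$ almost surely.

On the other hand, \eqref{ball} shows that $\mu(B(\pi\omega,\varphi(n)))=2^{-k(n)-1}+e_n(\omega)$, where $e_n\ge0$, and $\E e_n\le2^{-k_j}\E F_j$ for $n$ in the $j$-th block. Thus $\E\sum_ne_n\le\sum_j4/j^2<\infty$. It follows that $\Psi_N=\frac12\sum_{n\le N}2^{-k(n)}+O(1)$ almost surely, and so $R_N/\Psi_N\to2$.
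\end{proof}

\section{Proof of Corollary \ref{Integral test}}

We compare the masses of balls with a Brownian motion, following the method of Przytycki, Urba\'nski and Zdunik \cite{PUZ}. We rely on these known facts.
\begin{itemize}
\item The set $O$ in the open set condition can be chosen to meet $X$ \cite{PRSS}. Then $X\subset\overline O$, and $X_J\subset O$ for some word $J$.
\item By bounded distortion, $\Diam(X_{\omega|_n})\asymp\exp g^{(n)}(\omega)$. Also, there is $c>0$ such that $B(x,c\exp g^{(n)}(\omega))\subset\phi_{\omega|_n}(O)$ whenever $\sigma^n\omega\in[J]$.
\item Let $F$ be a H\"older function with mean zero and asymptotic variance $\rho_F$. On an extension of the probability space there is a standard Brownian motion $W$ such that almost surely $F^{(n)}=\sqrt{\rho_F}\,W(n)+O(n^{1/2-\varepsilon})$, for some $\varepsilon\in(0,1/10)$ \cite{DP}. (If $\rho_F=0$ the sums are bounded.)
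\item Kolmogorov's test \cite{IM}: let $H$ be positive, continuous and non-decreasing. The probability that $W(u)\ge\sqrt u\,H(u)$ for arbitrarily large $u$ is $0$ or $1$ according as the integral in Corollary \ref{Integral test} converges or diverges.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{Integral test}]
All estimates below hold almost surely. Let $k(t)$ be the least $k$ with $g^{(k)}(\omega)\le-t$. Applying the third fact to $g+\chi$ gives $k(t)=t/\chi+O(t^{2/3})$. We claim that
\begin{equation}\label{ball mass}
\log\mu(B(x,e^{-t}))=f^{(k(t))}(\omega)+O(\log t).
\end{equation}
The ball contains $X_{\omega|_{k(t)+C}}$ for a constant $C$, so the lower bound follows from \eqref{Gibbs}.

For the upper bound, \eqref{quasi} shows that the probability that $J$ starts at none of $m$ given consecutive positions is exponentially small in $m$. By the Borel--Cantelli lemma there is $C$ such that, for all large $k$, some $k'\in[k-2C\log k,k-C\log k]$ satisfies $\sigma^{k'}\omega\in[J]$. For $k=k(t)$ and $t$ large, the second fact gives $B(x,e^{-t})\subset\phi_{\omega|_{k'}}(O)$. This open set is disjoint from $X_I\subset\overline{\phi_I(O)}$ for every other word $I$ of length $k'$. So $\mu(B(x,e^{-t}))\le\nu([\omega|_{k'}])$, and \eqref{ball mass} follows from \eqref{Gibbs}.

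Put $u=\log n$ and $t=-\log\varphi(n)$. Then $\alpha t=u+H(u)\sqrt{\rho u/h}$ and $k(t)=u/h+O(u^{2/3})$. Apply the third fact to $f-\alpha g$, and note that $g^{(k(t))}=-t+O(1)$. By the Gaussian tail bound and the Borel--Cantelli lemma, $W$ varies by $O(u^{1/3}\log u)$ within distance $O(u^{2/3})$ of $u/h$. So \eqref{ball mass} becomes
\begin{equation}\label{Brownian}
\log\big(n\,\mu(B(x,\varphi(n)))\big)=\sqrt{\rho/h}\,\big(\widetilde W(u)-\sqrt u\,H(u)\big)+O(u^{1/2-\varepsilon}),
\end{equation}
where $\widetilde W(u)=\sqrt h\,W(u/h)$ is again a standard Brownian motion. The functions $H\pm1/H$ are positive and non-decreasing, and substituting either for $H$ does not affect the convergence of the integral. Since $H(u)=O(\log u)$, the error term in \eqref{Brownian} is $o(\sqrt u/H(u))$.

Suppose the integral converges. Kolmogorov's test for $H-1/H$ gives $\widetilde W(u)-\sqrt u\,H(u)\le-\sqrt u/H(u)$ for all large $u$. Then $\mu(B(x,\varphi(n)))\le n^{-1}\exp(-(\log n)^{1/3})$ for large $n$, so $\Psi_\infty(x)<\infty$.

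Suppose the integral diverges. The test for $H+1/H$ gives arbitrarily large $u_0$ with $\widetilde W(u_0)-\sqrt{u_0}\,H(u_0)\ge\sqrt{u_0}/H(u_0)$. By the monotonicity of $H$ and the bound on the increments of $W$, the right hand side of \eqref{Brownian} is positive for all $n$ with $u_0-1\le\log n\le u_0$, once $u_0$ is large. These $n$ contribute at least $1/2$ to $\Psi_\infty(x)$, so $\Psi_\infty(x)=\infty$.

In both cases Theorem \ref{Main theorem} completes the proof.
\end{proof}

\end{document}
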